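\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\Tr}{{\mathrm{Tr}}}
\newcommand{\Car}{{\mathrm{Car}}}
\newcommand{\lara}[1]{\langle #1 \rangle}

\begin{document}
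\title{Gonality and canonical lifts of Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given an ordinary curve of genus $g$ and gonality $\gamma$ in
characteristic $p>2$, we prove that the Serre-Tate canonical lift of its
Jacobian is not the Jacobian of a lift of the curve, even modulo $p^2$,
unless $2g+2 \leq (p+4)\gamma$. When $\gamma<p$, we improve this to
$2g \leq (p+1)(\gamma-1)$, and equality occurs for every divisor
$\gamma \geq 2$ of $p-1$. Among the curves which lift together with the
canonical lift of their Jacobian, the largest genus of a hyperelliptic curve
is exactly $(p+1)/2$, and the largest degree of a smooth plane curve is
exactly $p+2$. We also give consequences for the ramification of $p$-torsion
points and for Jacobians with complex multiplication.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>2$ and let $W$
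be its ring of Witt vectors. By the theory of Serre and Tate \cite{katz}, the
Jacobian $J$ of an ordinary curve $C$ over $k$ has a canonical lift to $W$.
It is an old problem to find the curves $C$ for which this lift is again a
Jacobian. When $k=\overline{\mathbb F}_p$, the canonical lift has complex
multiplication, and so the problem is related to the conjecture of Coleman
\cite{coleman} on the scarcity of Jacobians with complex multiplication.

Oort and Sekiguchi \cite{os} used automorphisms to construct curves for which
the canonical lift is not a Jacobian. Dwork and Ogus \cite{do} studied the
problem over $W_2 := W/p^2W$. Following them, we call $C$
pre-$W_2$-canonical if it has a lift to $W_2$ whose Jacobian is the canonical
lift modulo $p^2$. They proved that a general curve of genus $g \geq 4$ is
not pre-$W_2$-canonical, and Moonen \cite{moonen} applied their obstruction
class to families of cyclic covers of the projective line. These arguments
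differentiate the obstruction along a family. So they control the general
member of the family and leave the special members untouched. Special
pre-$W_2$-canonical curves do exist, for example the Fermat curve of degree
$p-1$. As far as we know, it has remained open whether their genus is
bounded for a fixed $p$, even among hyperelliptic curves or plane curves.

We prove here an obstruction which applies to every curve whose gonality is
small compared with its genus. If $C$ is pre-$W_2$-canonical, of genus $g$ and
gonality $\gamma$, we show that
$$ 2g+2 \leq (p+4)\gamma, $$
and that $2g \leq (p+1)(\gamma-1)$ when $\gamma<p$ (Theorem \ref{main}). The
second bound is attained whenever $\gamma \geq 2$ divides $p-1$. In
particular, for a fixed $p$, the genus is bounded among pre-$W_2$-canonical
curves of bounded gonality, and also among those which are complete
intersections in some projective space. In the two cases mentioned above we
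determine the exact bound for every odd $p$: it is genus $(p+1)/2$ for
hyperelliptic curves and degree $p+2$ for smooth plane curves. We do not
obtain a bound in terms of $p$ alone for curves of arbitrary gonality (see
Question \ref{q}).

The proof goes in the following way. The canonical lift carries a lift of
Frobenius, and its divided Frobenius induces the inverse $\iota$ of the
Cartier operator on regular differentials. We compare it with the divided
Frobenius of local lifts of Frobenius on the curve, using the homotopies of
Deligne and Illusie \cite[\S 2]{di}. Let $x$ be a function on $C$ with polar
divisor $D$, and let $\omega$ be a differential such that $\omega$ and
$x\omega$ are regular. The comparison shows that
$x^p\iota(\omega)-\iota(x\omega)$ is the differential of a function whose
poles are bounded by $pD$. Thus the linear system $|pD|$ is unusually large.
By multiplying its sections with each other, we conclude that a small multiple
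of $D$ is non-special, and this bounds the genus. The idea of comparing the
linear systems of $D$ and $pD$ through the Cartier operator appears in the
genus bounds of Ekedahl \cite{ekedahl} and Re \cite{re}, which concern the
opposite situation where the Cartier operator has small rank.

In Section 1, we construct the functions mentioned above and deduce an
inequality for every pencil on a pre-$W_2$-canonical curve. In Section 2, we
prove the genus bound and apply it to hyperelliptic curves, complete
intersections and plane curves. In Section 3, we give examples attaining the
bounds. In Section 4, we translate the result into statements on $p$-torsion
points and on complex multiplication.

\section*{Convention}

The prime $p$ is odd, $k$ is an algebraically closed field of characteristic
$p$, $W := W(k)$, $W_2 := W/p^2W$, and $\sigma$ is the Frobenius automorphism
of $W$ or $W_2$. Unless we refer to $\PP^1$ or to a quotient of a given
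curve, a curve is smooth, projective, geometrically connected and of genus
$\geq 2$. An additive map $\varphi$ is called $p$-linear if
$\varphi(fm)=f^p\varphi(m)$ for scalars $f$. For a divisor $E$ on a curve $C$
over $k$, we put
$$ \cL(E) := H^0(C,\cO_C(E)), \qquad V := H^0(C,\Omega^1_C), \qquad
V(-E) := H^0(C,\Omega^1_C(-E)). $$
We denote the Cartier operator by $\Car$. The curve $C$ is ordinary if $\Car$
is bijective on $V$.

\section{Divided Frobenius and pencils}

In this section, we attach to a pencil on a pre-$W_2$-canonical curve a space
of functions with prescribed poles, and we estimate its dimension.

First we recall what we need from Serre-Tate theory \cite[2.1]{katz}. Let $A$
be an ordinary abelian variety over $k$, and let $T_pA$, $T_pA^{\vee}$ be the
Tate modules of $A(k)$, $A^{\vee}(k)$. For $R=W_2$ or $W$, the formal lifts of
$A$ to $R$ correspond bijectively to the $\Z_p$-bilinear forms
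$$ q: T_pA \times T_pA^{\vee} \lra 1+pR. $$
This correspondence is compatible with reduction modulo $p^2$, and a
homomorphism lifts if and only if it is compatible with the forms $q$. The
canonical lift is the one with $q=1$. The absolute Frobenius of $A$ lifts to
an endomorphism over $\sigma$ of the canonical lift.

\begin{definition}\label{defpre}
A curve $C$ over $k$ with Jacobian $J$ is called pre-$W_2$-canonical if it is
ordinary and there exists a smooth lift $\ti{C}$ of $C$ to $W_2$ whose
Jacobian $\ti{J}$ is the canonical lift of $J$ to $W_2$.
\end{definition}

Next we recall the divided Frobenius and the homotopy between two lifts of
Frobenius (see \cite[\S 2]{di}). Let $\ti{U}, \ti{Y}$ be smooth $W_2$-schemes
with reductions $U,Y$, and let $b: U \lra Y$ be a $k$-morphism.
Multiplication by $p$ identifies $\cO_U$ with $p\cO_{\ti{U}}$ and
$\Omega^1_U$ with $p\Omega^1_{\ti{U}/W_2}$. Let $u: \ti{U} \lra \ti{Y}$ be a
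morphism over $\sigma$ which lifts the composite of $b$ with the absolute
Frobenius. Then $u^*$ vanishes modulo $p$ on $1$-forms, and so it defines an
additive map
$$ p^{-1}u^*: b^{-1}\Omega^1_Y \lra \Omega^1_U. $$
If $v$ is a second such morphism, we have $u^*-v^*=p\delta$ on functions,
where $\delta: b^{-1}\cO_Y \lra \cO_U$ is a derivation along
$f \mapsto (b^*f)^p$ which kills $k$. Hence we have an additive map
$$ [u,v]: b^{-1}\Omega^1_Y \lra \cO_U; \qquad
f\,df' \mapsto (b^*f)^p\,\delta(f'). $$
By evaluating on the forms $f\,df'$, we see that
\begin{equation}\label{homotopy}
d \circ [u,v] = p^{-1}u^* - p^{-1}v^*, \qquad [u,v]+[v,w]=[u,w].
\end{equation}

\begin{lemma}\label{local}
Let $C$ be a pre-$W_2$-canonical curve and let $\iota: V \lra V$ be the
inverse of the Cartier operator. Then there exist a covering of $C$ by
non-empty open subsets $C_i$, $p$-linear maps of sheaves
$$ \xi_i: \Omega^1_{C_i} \lra \Omega^1_{C_i}, \qquad
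h_{ij}: \Omega^1_{C_i \cap C_j} \lra \cO_{C_i \cap C_j} $$
and $p$-linear maps of $k$-vector spaces $s_i: V \lra \Gamma(C_i,\cO_C)$
such that
\begin{equation}\label{sxi}
ds_i(\omega) = \iota(\omega)-\xi_i(\omega), \qquad
s_i(\omega)-s_j(\omega) = h_{ij}(\omega)
\end{equation}
for all $\omega \in V$.
\end{lemma}

\begin{proof}
Take $\ti{C}$ and $\ti{J}$ as in Definition \ref{defpre}, and let $\Phi$ be a
lift of the absolute Frobenius to $\ti{J}$. Since $\ti{C}$ is smooth, it has a
$W_2$-valued point. Let $a: \ti{C} \lra \ti{J}$ be the associated Abel-Jacobi
map. We identify $H^0(J,\Omega^1_J)$ with $V$ by $a^*$. Cover $\ti{C}$ by
non-empty affine open subschemes $\ti{C}_i$, and choose on each of them a lift
$\Phi_i$ of the absolute Frobenius. Put
$$ \xi_i := p^{-1}\Phi_i^*, \qquad h_{ij} := [\Phi_j,\Phi_i], \qquad
s_i := [\Phi \circ a,\, a \circ \Phi_i]. $$
By \eqref{homotopy}, we have
$s_i-s_j = [a \circ \Phi_j,\, a \circ \Phi_i] = h_{ij} \circ a^*$, which is
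the second equality in \eqref{sxi}. We also have
$$ ds_i(\omega) = \iota'(\omega)-\xi_i(\omega), \qquad \text{where} \quad
\iota'(\omega) := p^{-1}(\Phi \circ a)^*\omega \in V. $$
It remains to prove that $\iota'=\iota$. If
$\Phi_i^*(\ti{f}) = \ti{f}^p+pc$ for a lift $\ti{f}$ of a function $f$, we
have $\xi_i(df) = f^{p-1}df+dc$. So $\Car \circ \xi_i$ is the identity. Since
$\Car$ kills exact forms, we obtain $\Car(\iota'(\omega))=\omega$.
\end{proof}

Now let $x$ be a non-constant rational function on $C$, let $D$ be its polar
divisor and put $\gamma := \deg D$. Note that, for $\omega \in V$ and
$n \geq 1$, the form $x^n\omega$ is regular if and only if
$\omega \in V(-nD)$.

\begin{proposition}\label{exact}
Let $C$ be a pre-$W_2$-canonical curve. Then, for any $\omega \in V(-D)$,
there exists a function $f_{\omega} \in \cL(pD)$ such that
$$ df_{\omega} = x^p\iota(\omega)-\iota(x\omega). $$
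\end{proposition}

\begin{proof}
Both $\omega$ and $x\omega$ belong to $V$. So we can define the rational
functions
$$ f_i := x^ps_i(\omega)-s_i(x\omega). $$
By \eqref{sxi} and the $p$-linearity of $h_{ij}$ at the generic point, we have
$$ f_i-f_j = x^ph_{ij}(\omega)-h_{ij}(x\omega) = 0. $$
Hence $f_{\omega} := f_i$ does not depend on $i$. The poles of $f_i$ on $C_i$
are bounded by $pD$, and so $f_{\omega} \in \cL(pD)$. Finally, by \eqref{sxi}
and the $p$-linearity of $\xi_i$, we have
$$ df_{\omega} = x^p\bigl(\iota(\omega)-\xi_i(\omega)\bigr)
- \bigl(\iota(x\omega)-\xi_i(x\omega)\bigr)
= x^p\iota(\omega)-\iota(x\omega). $$
\end{proof}

To state the numerical consequence, we introduce some notation. Put
$F := k(C)$ and $F_0 := k(x)$, so that $[F:F_0]=\gamma$. For $n \geq 0$, let
$U_n \subseteq F$ be the $F_0$-subspace spanned by $\cL(nD)$, and put
$d_n := \dim_{F_0}U_n$. We have
\begin{equation}\label{mult}
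1 \in U_0 \subseteq U_1 \subseteq U_2 \subseteq \cdots, \qquad
U_mU_n \subseteq U_{m+n}.
\end{equation}
Let us write $x_*\cO_C = \bigoplus_{i=1}^{\gamma}\cO_{\PP^1}(-b_i)$. The
global sections of $(x_*\cO_C)(n)$ generate exactly the summands with
$b_i \leq n$. So $d_n$ is the number of these summands, and we have
\begin{equation}\label{dn1}
d_n = \dim \cL(nD) - \dim \cL((n-1)D).
\end{equation}
By the Riemann-Roch theorem, it follows that
\begin{equation}\label{dn2}
\gamma-d_n = \dim V(-(n-1)D) - \dim V(-nD).
\end{equation}
In particular, the genus of $C$ is given by
\begin{equation}\label{genus}
g = \sum_{n \geq 1}(\gamma-d_n).
\end{equation}

We will use the trace of rational differentials for finite separable morphisms
of curves. It sends regular differentials to regular differentials and it
commutes with the Cartier operator.

\begin{proposition}\label{ineq}
Let $C$ be a pre-$W_2$-canonical curve and let the notation be as above.
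\begin{enumerate}
\item[\rm (1)]
We have $2\sum_{n=2}^p d_n \geq (p-1)\gamma$. If equality holds, there
exists $\omega \in V(-D)$ with $dx = x^p\iota(\omega)-\iota(x\omega)$.
\item[\rm (2)]
If $\gamma$ is prime to $p$, we have
$2\sum_{n=2}^p d_n \geq (p-1)(\gamma+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{exact}, we have the $p$-linear map
$$ \psi: V(-D) \lra d\cL(pD); \qquad
\omega \mapsto x^p\iota(\omega)-\iota(x\omega). $$
If $\psi(\omega)=0$, the form $x^p\iota(\omega)$ is regular and so
$\iota(\omega) \in V(-pD)$. Since $\iota$ is injective, \eqref{dn2} gives
\begin{equation}\label{rank}
\dim \mathrm{Im}\,\psi \geq \dim V(-D)-\dim V(-pD)
= \sum_{n=2}^p(\gamma-d_n).
\end{equation}
On the other hand, the kernel of $d$ on $\cL(pD)$ consists of the $p$-th
powers of the elements of $\cL(D)$. So \eqref{dn1} gives
\begin{equation}\label{target}
\dim d\cL(pD) = \dim \cL(pD)-\dim \cL(D) = \sum_{n=2}^p d_n.
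\end{equation}
The inequality in (1) follows from \eqref{rank} and \eqref{target}. If it is
an equality, $\psi$ is surjective and so its image contains $dx$.

Assume now that $\gamma$ is prime to $p$. Then $F/F_0$ is separable. Since
$\PP^1$ has no non-zero regular differential, $\Tr_{F/F_0}$ kills $V$, and
hence it kills the image of $\psi$. The elements
$d(x^j) \in d\cL(pD)$ $(1 \leq j \leq p-1)$ have the traces
$\gamma jx^{j-1}dx$, which are linearly independent over $k$. So the image of
$\psi$ has codimension at least $p-1$ in $d\cL(pD)$. Together with
\eqref{rank} and \eqref{target}, this proves (2).
\end{proof}

\begin{remark}
The Clifford index of a divisor $E$ is
$g+1-\dim \cL(E)-\dim V(-E)$. So the inequality in Proposition \ref{ineq}(1)
says that the Clifford index of $pD$ is at most that of $D$.
\end{remark}

\section{The genus bound}

In this section, we combine Proposition \ref{ineq} with the multiplicative
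structure \eqref{mult} to bound the genus. We will prove the following.

\begin{theorem}\label{main}
Let $C$ be a pre-$W_2$-canonical curve of genus $g$ which admits a separable
morphism $x: C \lra \PP^1$ of degree $\gamma$.
\begin{enumerate}
\item[\rm (1)] We have $2g+2 \leq (p+4)\gamma$.
\item[\rm (2)] If $\gamma$ is prime to $p$, we have $2g \leq (p+2)(\gamma-1)$.
\item[\rm (3)] If $\gamma<p$, we have $2g \leq (p+1)(\gamma-1)$.
\end{enumerate}
\end{theorem}

A non-constant function of minimal degree is not a $p$-th power, and so it is
separable. Hence one may always take $\gamma$ to be the gonality of $C$. We
record two consequences before we turn to the proof.

\begin{corollary}\label{corhyp}
A pre-$W_2$-canonical hyperelliptic curve has genus at most $(p+1)/2$.
\end{corollary}

\begin{proof}
This is the case $\gamma=2$ of Theorem \ref{main}(3).
\end{proof}

\begin{corollary}\label{corci}
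Let $C \subseteq \PP^r$ be a pre-$W_2$-canonical curve which is a complete
intersection of hypersurfaces of degrees $m_1, \dots, m_{r-1} \geq 2$. Then
$\sum_i(m_i-1) \leq p+5$. In particular, the genus of $C$ is bounded in terms
of $p$.
\end{corollary}

\begin{proof}
Let $e$ be the degree of $C$. The gonality of $C$ is at most $e$, and we have
$2g-2 = e\bigl(\sum_i(m_i-1)-2\bigr)$. By Theorem \ref{main}(1), we obtain
$\sum_i(m_i-1)-2 < p+4$.
\end{proof}

The proof of the theorem uses two lemmas. The first one is an elementary
special case of the linear analogue of Kneser's theorem, due to Hou, Leung and
Xiang \cite{hlx}. We include a proof. For $F_0$-subspaces $U,U'$ of $F$, we
denote by $UU'$ the subspace spanned by the products.

\begin{lemma}\label{kneser}
Let $F/F_0$ be a field extension of finite degree $\gamma$, and let $U,U'$ be
non-zero $F_0$-subspaces of $F$ with $UU' \neq F$.
\begin{enumerate}
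\item[\rm (1)] We have $\dim U+\dim U' \leq \gamma$.
\item[\rm (2)] If equality holds in $(1)$, the codimension of $UU'$ in $F$ is
at most $[H:F_0]$, where $H$ is the field
$\{h \in F \mid hU \subseteq U\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dual $\mathrm{Hom}_{F_0}(F,F_0)$ is a one-dimensional vector space over
$F$. Let $\Lambda$ and $\Lambda'$ be the annihilators in it of $UU'$ and $U'$,
respectively. By assumption, $\Lambda$ contains a non-zero element $\lambda$.
For any such element we have $U\lambda \subseteq \Lambda'$, and so
$\dim U \leq \gamma-\dim U'$. If equality holds, we have $U\lambda=\Lambda'$
for every non-zero $\lambda \in \Lambda$. Then the ratio of any two non-zero
elements of $\Lambda$ belongs to $H$, and so $\dim \Lambda \leq [H:F_0]$.
\end{proof}

\begin{lemma}\label{trace}
Let $C$ be an ordinary curve, let $x: C \lra \PP^1$ be a separable morphism
and let the notation be as in Section $1$. Let $H$ be a field with
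$F_0 \subseteq H \subseteq U_2$. Then we have
$$ \Tr_{F/H}\bigl(x^p\iota(\omega)-\iota(x\omega)\bigr) = 0 $$
for any $\omega \in V(-D)$.
\end{lemma}

\begin{proof}
For $u \in \cL(2D)$, the poles of $u\omega$ are bounded by $D$. So
$\Tr_{F/F_0}(u\omega)$ belongs to $H^0(\PP^1,\Omega^1_{\PP^1}(\infty))=0$. By
linearity, $\Tr_{F/F_0}(u\omega)=0$ for all $u \in U_2$. In particular,
$$ \Tr_{H/F_0}\bigl(u\,\Tr_{F/H}(\omega)\bigr) = 0 \qquad (u \in H). $$
Since $H/F_0$ is separable, we obtain $\Tr_{F/H}(\omega)=0$, and hence also
$\Tr_{F/H}(x\omega)=0$.

Let $\eta$ be $\omega$ or $x\omega$. Then $\Tr_{F/H}(\iota(\eta))$ is a
regular differential on the smooth projective curve with function field $H$,
and its image under the Cartier operator is $\Tr_{F/H}(\eta)=0$. So its
pull-back to $C$ is an element of $V$ killed by $\Car$, and it vanishes
because $C$ is ordinary. Since $F/H$ is separable, we conclude that
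$\Tr_{F/H}(\iota(\eta))=0$. As $x^p \in H$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{mult} and Lemma \ref{kneser}(1), we have the implication
\begin{equation}\label{imp}
d_m+d_n > \gamma \quad \Longrightarrow \quad d_{m+n}=\gamma.
\end{equation}
We also use the identity
\begin{equation}\label{pair}
2\sum_{n=2}^p d_n = \sum_{n=2}^p (d_n+d_{p+2-n}).
\end{equation}

First we prove (2). By Proposition \ref{ineq}(2), some term on the right hand
side of \eqref{pair} is at least $\gamma+1$. So $d_{p+2}=\gamma$ by
\eqref{imp}. The same proposition gives
$\sum_{n=2}^p(\gamma-d_n) \leq (p-1)(\gamma-1)/2$. Since $d_1 \geq 1$, it
follows from \eqref{genus} that
\begin{equation}\label{almost}
g \leq \frac{(p+1)(\gamma-1)}{2} + (\gamma-d_{p+1}).
\end{equation}
The sequence $(d_n)$ is non-decreasing, and so Proposition \ref{ineq}(2) also
gives $d_{p+1} \geq d_p \geq (\gamma+1)/2$. This proves (2).

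Next we prove (3). By \eqref{almost}, it suffices to show that
$d_{p+1}=\gamma$. If this is not the case, we have
$d_n+d_{p+1-n} \leq \gamma$ for $1 \leq n \leq p$ by \eqref{imp}. Summing over
$n$ and using Proposition \ref{ineq}(2), we obtain
$$ p\gamma \geq 2\sum_{n=1}^p d_n \geq 2+(p-1)(\gamma+1). $$
This means $\gamma \geq p+1$, contrary to the assumption.

Finally we prove (1). By Proposition \ref{ineq}(1), we have
$\sum_{n=2}^p(\gamma-d_n) \leq (p-1)\gamma/2$ and
$d_{p+1} \geq d_p \geq \gamma/2$. Hence
$$ \sum_{n=1}^{p+1}(\gamma-d_n) \leq
(\gamma-1)+\frac{(p-1)\gamma}{2}+\frac{\gamma}{2}
= \frac{(p+2)\gamma}{2}-1. $$
In view of \eqref{genus}, it remains to prove the inequality
\begin{equation}\label{tail}
\sum_{n \geq p+2}(\gamma-d_n) \leq \gamma.
\end{equation}
This is trivial if $d_{p+2}=\gamma$, and so we assume that $d_{p+2}<\gamma$.
Then every term on the right hand side of \eqref{pair} is at most $\gamma$ by
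\eqref{imp}. By Proposition \ref{ineq}(1), every term is equal to $\gamma$,
and there exists $\omega \in V(-D)$ with
\begin{equation}\label{dx}
dx = x^p\iota(\omega)-\iota(x\omega).
\end{equation}
In particular, we have $d_2+d_p=\gamma$ and
$U_2U_p \subseteq U_{p+2} \neq F$. Put
$H := \{h \in F \mid hU_2 \subseteq U_2\}$. By Lemma \ref{kneser}(2), we have
$\gamma-d_{p+2} \leq [H:F_0]$.

Since $1 \in U_2$, the field $H$ is contained in $U_2$. So, applying
$\Tr_{F/H}$ to \eqref{dx} and using Lemma \ref{trace}, we obtain
$[F:H]\,dx=0$. As $x$ is separable, $p$ divides $[F:H]$. Therefore
$$ \gamma-d_{p+2} \leq [H:F_0] \leq \gamma/p. $$
Since $p>2$, it follows that
$d_p+d_{p+2} \geq \gamma/2+\gamma-\gamma/p > \gamma$, and so
$d_{2p+2}=\gamma$ by \eqref{imp}. Thus only the $p$ terms with
$p+2 \leq n \leq 2p+1$ contribute to the sum in \eqref{tail}, and each of them
is at most $\gamma/p$. This proves \eqref{tail} and the theorem.
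\end{proof}

For plane curves the numbers $d_n$ are known, and Proposition \ref{ineq} gives
the exact bound.

\begin{proposition}\label{plane}
A pre-$W_2$-canonical smooth plane curve has degree at most $p+2$.
\end{proposition}

\begin{proof}
Let $C$ be such a curve, and assume that its degree $m$ is at least $p+3$. Let
$x$ be the projection from a point $P \in C$, which has degree $\gamma=m-1$.
For $0 \leq n \leq p$, choose distinct lines $\ell_1, \dots, \ell_n$ through
$P$ which are not tangent to $C$ at $P$, and write
$\ell_i \cap C = P+D_i$. Then $nD$ is linearly equivalent to
$D_1+\cdots+D_n$.

By adjunction, $V$ is the space of homogeneous forms of degree $m-3$. Since
$D_i$ is a subscheme of length $m-1$ of $\ell_i$, such a form vanishes on
$D_i$ if and only if it is divisible by the equation of $\ell_i$. The $D_i$
are pairwise disjoint, and so $\dim V(-nD) = \binom{m-1-n}{2}$. By
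\eqref{dn2}, we obtain $d_n=n$ for $1 \leq n \leq p$, and hence
$$ 2\sum_{n=2}^p d_n = (p-1)(p+2). $$
Now Proposition \ref{ineq}(1) gives $\gamma \leq p+2$, and so $\gamma=p+2$.
This is prime to $p$, and then Proposition \ref{ineq}(2) gives
$\gamma \leq p+1$, which is a contradiction.
\end{proof}

\section{Curves attaining the bounds}

In this section, we show that Theorem \ref{main}(3), Corollary \ref{corhyp}
and Proposition \ref{plane} cannot be improved for any odd $p$. The examples
are classical quotients of Fermat curves. The symmetry of their types of
complex multiplication which we use appears in the work of Koblitz and
Rohrlich \cite{kr}.

\begin{proposition}\label{cm}
Let $n$ be a positive integer prime to $p$ such that multiplication by $p$
permutes the entries of the triple $(1,\,p,\,-1-p) \in (\Z/n\Z)^3$. Let $C_n$
be the smooth projective model over $k$ of
$$ y^n = t(1-t)^p, $$
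and assume that it has genus $\geq 2$. Then $C_n$ is ordinary, and the
canonical lift of its Jacobian is the Jacobian of a smooth lift of $C_n$ to
$W$. In particular, $C_n$ is pre-$W_2$-canonical.
\end{proposition}

\begin{proof}
The same equation defines a tame $\mu_n$-cover $\cC_n$ of $\PP^1_W$ branched
along $0,1,\infty$, which is a smooth lift of $C_n$. Let $\lara{r}$ denote the
fractional part of $r$, and put
$$ S := \bigl\{ j \in \Z/n\Z \bigm|
\lara{j/n}+\lara{jp/n}+\lara{-j(1+p)/n} = 2 \bigr\}. $$
By the Chevalley-Weil formula, the characters of $\mu_n$ occurring in $V$ are
the elements of $S$, each with multiplicity one (for a suitable identification
of the character group with $\Z/n\Z$). The sums of fractional parts for $j$
and for $-j$ add up to at most $3$, and so $S \cap (-S) = \emptyset$. By
assumption, we have $pS=S$.

The de Rham cohomology $H^1_{\mathrm{dR}}(C_n)$ is the direct sum of $V$ and
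of the sum $V'$ of the eigenspaces with characters in $-S$. The absolute
Frobenius acts on it with kernel $V$, and it sends the $j$-eigenspace into the
$pj$-eigenspace. So it preserves $V'$ and is injective on it. Hence it is
bijective on $H^1(C_n,\cO_{C_n})$, that is, $C_n$ is ordinary.

Let $J$ be the Jacobian of $C_n$, which we identify with its dual by the
principal polarization. Since $\mu_n$ acts on $\cC_n$, the Serre-Tate form $q$
of the Jacobian of $\cC_n$ is a $\mu_n$-invariant homomorphism
$T_pJ \otimes T_pJ \lra 1+pW$. Logarithmic differentiation gives an
equivariant isomorphism $T_pJ \otimes k \cong V$. Since
$S \cap (-S)=\emptyset$, the trivial character does not occur in
$V \otimes V$. By Nakayama's lemma, the module of coinvariants of
$T_pJ \otimes T_pJ$ is zero. So $q=1$.
\end{proof}

\begin{example}\label{ex1}
Let $\gamma \geq 2$ be a divisor of $p-1$ and put $n := (p+1)\gamma$. Then
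$p^2 \equiv 1 \pmod n$, and so multiplication by $p$ exchanges $1$ and $p$ and
fixes $-1-p$. By the Riemann-Hurwitz formula, the genus $g$ of $C_n$ satisfies
$$ 2g = n-(p+1) = (p+1)(\gamma-1). $$
The function $x := y^{\gamma}/(1-t)$ satisfies $x^{p+1}=t/(1-t)$. So $k(x)$
has degree $p+1$ over $k(t)$, and $x$ has degree $\gamma$. By Proposition
\ref{cm}, equality holds in Theorem \ref{main}(3) for this curve. (The theorem
then shows that its gonality is exactly $\gamma$.) The case $\gamma=2$ gives a
pre-$W_2$-canonical hyperelliptic curve of genus $(p+1)/2$.
\end{example}

\begin{example}\label{ex2}
Put $n := p^2+p+1$. Then $-1-p \equiv p^2$ and $p^3 \equiv 1 \pmod n$, and so
the assumption of Proposition \ref{cm} on $n$ is satisfied. Consider the plane
curve
$$ X^{p+1}Y+Y^{p+1}Z+Z^{p+1}X = 0. $$
If we multiply the three partial derivatives by $X,Y,Z$ respectively, we obtain
the three sums of two of its monomials. So all three monomials vanish at a
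singular point, which must then be a coordinate point. The curve is smooth at
the coordinate points, and so it is smooth.

On the chart $Z=1$, put $t := -X^pY$. Then $1-t=-Y^{p+1}/X$ and
$Y^n=t(1-t)^p$, and $t,Y$ generate the function field. So this curve is $C_n$.
Hence there exists a pre-$W_2$-canonical smooth plane curve of degree $p+2$.
\end{example}

The curve in Example \ref{ex2} has genus $p(p+1)/2$, and we know no
pre-$W_2$-canonical curve of larger genus. Since the gonality of a curve can be
about $g/2$, Theorem \ref{main} does not answer the following question.

\begin{question}\label{q}
Is the genus of a pre-$W_2$-canonical curve bounded in terms of $p$ alone?
Is it at most $p(p+1)/2$?
\end{question}

\section{Torsion points and complex multiplication}

In this section, we give two consequences for curves in characteristic zero.
Put $K := W[1/p]$.

\begin{corollary}\label{wild}
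Let $\cC$ be a smooth projective curve of genus $g$ over $W$ with Jacobian
$\cJ$. Assume that its special fiber $C$ is ordinary and satisfies one of the
following conditions$:$
\begin{enumerate}
\item[\rm (a)] $C$ has gonality $\gamma$ and $2g+2>(p+4)\gamma$.
\item[\rm (b)] $C$ is hyperelliptic and $g>(p+1)/2$.
\item[\rm (c)] $C$ is a smooth plane curve of degree at least $p+3$.
\end{enumerate}
Then the extension $K(\cJ[p])/K$ is wildly ramified, and the geometric generic
fiber of $\cJ$ does not have complex multiplication.
\end{corollary}

\begin{proof}
Let $q_{ij} \in 1+pW$ be the values of the Serre-Tate form of $\cJ$ on bases
of the Tate modules. By Theorem \ref{main}, Corollary \ref{corhyp} or
Proposition \ref{plane}, $C$ is not pre-$W_2$-canonical. So some $q_{ij}$ does
not belong to $1+p^2W$. This element is not a $p$-th power in $K$. Since
$[K(\mu_p):K]$ is prime to $p$, it is not a $p$-th power in $K(\mu_p)$ either.

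The group scheme $\cJ[p]$ is the extension of $(\Z/p\Z)^g$ by $\mu_p^g$ whose
Kummer classes are the $q_{ij}$ \cite[\S 2]{katz}. Hence $K(\cJ[p])$ contains
$K(\mu_p,q_{ij}^{1/p})$, and its degree over $K$ is divisible by $p$. Since
$k$ is algebraically closed, this proves the first assertion.

If a lift of an ordinary abelian variety has complex multiplication on its
geometric generic fiber, its Serre-Tate form takes values in the roots of unity
\cite{djn}. As $p$ is odd, $1+pW$ is torsion free. So all the $q_{ij}$ would be
equal to $1$, and the second assertion follows.
\end{proof}

\begin{corollary}\label{numberfield}
Let $X$ be a curve of genus $g$ and geometric gonality $\gamma$ over a number
field $E$, and assume that its Jacobian has complex multiplication over
$\overline{\Q}$. Let $v$ be a place of $E$ which is unramified over an odd
prime $p$, and at which $X$ has good ordinary reduction. Then
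$$ p \geq \frac{2g+2}{\gamma}-4. $$
If $X$ is hyperelliptic, we have $p \geq 2g-1$.
\end{corollary}

\begin{proof}
Let $k$ be an algebraic closure of the residue field at $v$. The smooth model
of $X$ at $v$ gives a curve $\cC$ over $W$. The gonality does not increase
under specialization, and so the special fiber of $\cC$ has gonality at most
$\gamma$. By Corollary \ref{wild}, it satisfies neither (a) nor (b), which
gives the two inequalities.
\end{proof}

When $2g-1$ is a prime, the last bound is attained by the hyperelliptic curve
over $\Q$ defined by the equation in Example \ref{ex1} with $\gamma=2$.

\end{document}
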